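# Decoupling long memory: sharp estimation for slowly mixing processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi, Paravi and Santhanam studied estimation from one trajectory of a process that may mix arbitrarily slowly. Their assumption is that lengthening a context of length $i$ by one symbol changes the next-symbol probabilities by a factor at most $1+d(i)$. We prove that in such a process the excursions from any word of length $k$ satisfy a generalized Hölder inequality with exponent $K=\prod_{i\ge k}(1+d(i))$. Chernoff bounds for independent excursions therefore hold with their exponents divided by $K$.

This removes the truncation bias from the known bounds for transition probabilities. It also gives confidence intervals for ratios of stationary probabilities, computable from the sample, whenever $\sum d(i)<\infty$, which refutes a conjecture of those authors. We show that summability cannot be weakened. For $d(i)=ci^{-r}$ with $r>1$, the optimal rate from a worst-case past is $n^{-\min(1/2,\,r-1)}$, up to logarithms.

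## 1. Setting and previous results

Let $(Y_t)_{t\in\mathbb Z}$ be a stationary process on a finite alphabet $A$, with law $\mathbb P$. Assume every word $u$ has probability $p(u)>0$, and put $p(a|u)=p(ua)/p(u)$. Logarithms are natural and $D$ is relative entropy.

Given $d:\{1,2,\dots\}\to[0,\infty)$, the class $\mathcal M_d$ of [APS] consists of the finite-memory processes such that
$$p(a|bu)\le (1+d(|u|))\,p(a|b'u)\qquad(a,b,b'\in A)\tag{1}$$
for all nonempty words $u$. No bound on the memory or on the mixing time is assumed.

Fix a context length $k\ge1$. Our upper bounds assume that $d$ is summable. They use (1) only for $|u|\ge k$, and they allow infinite memory. Put
$$\delta_j=\sum_{i\ge j}d(i),\qquad K=\prod_{i\ge k}(1+d(i))\le e^{\delta_k}.$$
Since $p(a|u)$ is an average of the $p(a|bu)$, condition (1) defines $p(a|y)$ as a limit for every infinite past $y$. For every suffix $u$ of $y$ with $|u|\ge k$,
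$$\left|\log\frac{p(a|y)}{p(a|u)}\right|\le\sum_{i\ge|u|}\log(1+d(i))\le\delta_{|u|}.\tag{2}$$

We observe $Y_{1-k}^n$ under one of two sampling schemes: under $\mathbb P$ (*stationary sampling*), or under the law $\mathbb P^y$ started from an arbitrary *fixed past* $y$. Let
$$W_t=Y_{t-k+1}^t,\qquad N_w=\#\{0\le t<n:W_t=w\}.$$
Let $\hat p(a|w)$ be the fraction of these $N_w$ visits that are followed by $a$. For nonempty $G\subseteq A^k$, put $N_G=\sum_{w\in G}N_w$, $p(G)=\sum_{w\in G}p(w)$ and $\pi_G(w)=p(w)/p(G)$.

### Transition probabilities

The first main result of [APS] says that, with probability at least $1-n^{-|A|^{k+1}}$, every $w\in A^k$ satisfies
$$N_w\,D\big(\hat p(\cdot|w)\,\|\,p(\cdot|w)\big)=O\big(|A|^{k+1}\log n+n\delta_k\big).\tag{3}$$
The best bound we know that assumes no mixing comes from the martingale method of Belloni and Oliveira [BO] and Oliveira [O]; see also [AD]. At confidence $1-\alpha$ it gives
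$$\|\hat p(\cdot|w)-p(\cdot|w)\|_1=O\Big(\delta_k+\sqrt{|A|\log(n/\alpha)/N_w}\Big).\tag{4}$$
Neither error bound tends to zero for fixed $k$. For polynomially decaying $d$ and $k=O(\log n)$, neither is better than an inverse power of $\log n$.

### Stationary probabilities

Let $G_u$ be the set of letters $a$ such that the last $k$ letters of $ua$ form a word in $G$. Put
$$\eta=\min_{u,v\in G}\sum_{a\in G_u\cap G_v}\min\{p(a|u),p(a|v)\},\qquad \tau=k/\eta^k.$$
The second main result of [APS] assumes $\Delta_k:=\sum_{j\ge k}\delta_j<1$, $\delta_j\le1/j$, and an aperiodicity condition. Let $\ell_n=\min\{\ell:\Delta_\ell\le1/n\}$. At confidence $1-\alpha$, the result is
$$|N_w-N_G\pi_G(w)|\le B\Big(1+\sqrt{2N_G\log(2/\alpha)}\Big),\qquad B=1+\frac{4\max(\ell_n,k)}{\eta^k(1-\Delta_k)}\ge4\tau.\tag{5}$$
Its proof treats $G$ and $N_G$ as fixed, and we compare with it in that form. For $d(i)=ci^{-r}$ with $r>2$, one has $\ell_n\asymp n^{1/(r-2)}$, so (5) gives a vanishing error only for $r>4$. The authors conjecture that when $\sum_j\delta_j=\infty$, one may be able to estimate transition probabilities "without ever estimating stationary probabilities". They also ask for necessary conditions on the data for an estimate to be accurate.

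Later work goes in two directions.

* For first-order Markov chains, Hsu et al. [H+] and Wolfer and Kontorovich [WK] give fully empirical confidence intervals. These become informative once the whole state space is well sampled.
* For unbounded memory, Chazottes, Gallo and Takahashi [CGT] prove Gaussian concentration under summable variations or total oscillation below one, with constants that control global mixing. Gallesco and Takahashi [GT] work within the regime of square-summable variations. Santana and Ferreira [SF] assume an integrable coupling-from-the-past time. Alquier and Doukhan [AD] obtain empirical bounds under total oscillation below one, valid beyond an unknown sample size.

These results do not cover $\mathcal M_d$ uniformly. Condition (1) gives no global mixing, and it bounds the $j$-th variation only by $O(\delta_j)$, which may decay arbitrarily slowly. Beyond square summability, a bound on variations alone does not even imply a unique stationary law [BHS].

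## 2. New results

### A decoupling inequality

Fix a nonempty $G\subseteq A^k$. A *$G$-block* of a word is an occurrence in it of an element of $G$. An *excursion* is a word $e$ of length greater than $k$ with exactly two $G$-blocks, namely its first $k$ letters $e^-$ and its last $k$ letters $e^+$. Poincaré recurrence, forwards and backwards, gives
$$\sum_{e:\,e^-=z}p(e)=\sum_{e:\,e^+=z}p(e)=p(z)\qquad(z\in G).\tag{6}$$

Write $\mathbb P_G=\mathbb P(\cdot\mid W_0\in G)$ and $\mathbb P_w=\mathbb P_{\{w\}}$. Under $\mathbb P_G$, let $0=T_0<T_1<\cdots$ be the visits to $G$, and let $\xi_j=Y_{T_{j-1}-k+1}^{T_j}$ be the $j$-th excursion.

We compare $(\xi_j)$ with a sequence $(\tilde\xi_j)$ that forgets its past at each visit to $G$. Draw $z_0\sim\pi_G$. Given $z_{j-1}$, draw $\tilde\xi_j=e$ with $e^-=z_{j-1}$ with probability $p(e)/p(z_{j-1})$, and set $z_j=e^+$. By (6), $(z_j)$ is a stationary Markov chain. Call its transition matrix $\Theta_G$.

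**Theorem 1.** For all $m\ge1$ and all nonnegative functions $F_1,\dots,F_m$,
$$\mathbb E_G\prod_{j=1}^mF_j(\xi_j)\le\Big(\mathbb E\prod_{j=1}^mF_j(\tilde\xi_j)^K\Big)^{1/K}.$$
In particular, for $G=\{w\}$,
$$\mathbb E_w\prod_{j=1}^m F_j(\xi_j)\le\prod_{j=1}^m\big(\mathbb E_wF_j(\xi_1)^K\big)^{1/K}.\tag{7}$$

The exponent does not depend on $m$, on $p(G)$, or on the lengths of the excursions. For $G=A^k$, the theorem compares the process with its order-$k$ Markov approximation.

The exponent is optimal when only one coefficient $d(\ell)=\beta$ is nonzero, with $\ell\ge k$. Take $A=\{\pm1\}$ and let $Y_t=Y_{t-\ell-1}$ with probability $(1+\beta)/(2+\beta)$. With $G=A^k$ and $F_j=e^{sY_j}$, letting $s\to0$ shows that any valid exponent $K'$ satisfies $\operatorname{Var}(Y_1+\dots+Y_m)\le K'm$. This variance is asymptotic to $(1+\beta)m$.

### Estimation

Define
$$\Gamma=\begin{cases}0&\text{under stationary sampling,}\\ \sum_{j=k}^{k+n-1}\delta_j^2&\text{from a fixed past,}\end{cases}$$
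$$\Lambda(x)=K\big(\sqrt x+\sqrt{\Gamma/2}\big)^2\le K(2x+\Gamma).$$
We always have $\Gamma=o(n)$, because $\delta_j\to0$. Theorems 2–4 hold under both sampling schemes, for all $n\ge2$ and $\alpha\in(0,1)$.

**Theorem 2 (transition probabilities).** With probability at least $1-\alpha$, every $w\in A^k$ with $N_w\ge1$ satisfies
$$N_w\,D\big(\hat p(\cdot|w)\,\|\,p(\cdot|w)\big)\le\Lambda\Big(\log\frac{(n+1)^{|A|+1}}\alpha\Big).$$

Under stationary sampling, Pinsker's inequality now gives (4) with the bias $\delta_k$ deleted, at the cost of a factor $\sqrt K$. The same holds from every past if $\sum\delta_j^2<\infty$. In general, the term $n\delta_k$ in (3) is replaced by $\Gamma\le n\delta_k^2$. When $\Gamma$ is large, (4) can still be better for rare words with $N_w\lesssim\Gamma/\delta_k^2$, and one may use both bounds.

For distinct $u,v\in A^k$, let $c_{uv}$ count the pairs of consecutive visits to $u$ in $[0,n)$ between which $v$ is visited. The observed number of *round trips* is $C_{uv}=\min(c_{uv},c_{vu})$.

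**Theorem 3 (stationary probabilities, fully empirical).** Let $\lambda=\Lambda(\log(n^3|A|^k/\alpha))$. With probability at least $1-\alpha$, every pair $u\ne v$ with $C_{uv}\ge\lambda$ satisfies
$$\left|\log\frac{N_u}{N_v}-\log\frac{p(u)}{p(v)}\right|\le5\sqrt{\frac{\lambda}{C_{uv}}}.$$
On the same event, let $G$ be any set, possibly chosen from the data, and let $w\in G$. If $C_{wv}\ge C\ge\lambda$ for all $v\in G\setminus\{w\}$, then
$$\left|\log\frac{N_w}{N_G}-\log\pi_G(w)\right|\le5\sqrt{\lambda/C}.$$

**Theorem 4 (direct improvement of (5)).** Fix $G$ with $\eta>0$, and let $x=\log\frac{8n^2|G|^2}{\alpha\eta^k}$. With probability at least $1-\alpha$, every $w\in G$ satisfies
$$|N_w-N_G\pi_G(w)|\le\sqrt{2\tau N_G\Lambda(x)}+k+2K^k\tau\log(2/\alpha).$$

This needs neither $\sum\delta_j<\infty$ nor aperiodicity, and $N_G$ is the actual random count. The quantity $\ell_n$ has disappeared, and the leading term has $\sqrt\tau$ in place of $B\ge4\tau$. Under the hypotheses of (5), $K^k\le e$ and $\Gamma\le1$. For any summable $d$ and $k=O(\log n)$, we have $K^k=n^{o(1)}$.

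Theorems 3 and 4 refute the conjecture of [APS]. For example, fix $k$ and take $G=A^k$. For every summable $d$, and from every past, Theorem 4 gives
$$|N_w/n-p(w)|=O\Big(\sqrt{(\log n+\Gamma)/n}\Big)\longrightarrow0.$$
Within the class, the constant depends on the process only through $\eta$, which Theorem 2 estimates.

### Lower bounds

Let $\theta_{uv}=\Theta_{\{u,v\}}(u,v)$. This is the $\mathbb P_u$-probability of visiting $v$ before returning to $u$. Stationarity of the two-state chain $\Theta_{\{u,v\}}$ gives
$$p(u)\theta_{uv}=p(v)\theta_{vu}.\tag{8}$$

**Theorem 5.**

(a) *Round trips are necessary.* Take any order-$k$ Markov chain with positive transition probabilities, any starting context, and any $u\ne v$ with $\theta_{uv}\le1/2$. There is another such chain whose sample law from that context is within total variation $1/4$, and whose value of $\log(p(u)/p(v))$ differs by at least $\frac17(\mathbb E C_{uv}+3)^{-1/2}$.

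(b) *Summability is necessary.* Let $A=\{\pm1\}$, $\sum d(i)=\infty$ and $\gamma>0$. Consider confidence sets for $p(1)$, or for $p(1|w)$ with $w\in A^k$ fixed, that have coverage at least $1-e^{-\gamma n}$ over $\mathcal M_d$ under stationary sampling. On fair coin flips, they contain both $1/2$ and $3/4$ with probability tending to one.

(c) *A fixed past has a cost.* Let $A=\{\pm1\}$, let $d$ be summable, and let $n\ge k$. Sample from the past $(\dots,-1,-1)$. For every estimator of $p(1)$, or of $p(1|w)$, some process in $\mathcal M_d$ makes its error at least $\min(\delta_n,1)/120$ with probability at least $1/2$. The two processes used both produce exactly fair coin flips $Y_1^n$.

Part (a) shows that the dependence on $C_{uv}$ in Theorem 3 is optimal at each such chain. For summable $d$, Theorems 2 and 3 give intervals of width $O(\sqrt\gamma)$ in the setting of (b). Thus $\sum d(i)<\infty$ is exactly the condition under which bounds of this form exist.

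Now let $d(i)=ci^{-r}$ with $r>1$, and suppose the relevant counts are of order $n$. Up to logarithms, Theorems 2 and 3 give error $n^{-1/2}$ under stationary sampling and $n^{-\min(1/2,\,r-1)}$ from a fixed past. Both exponents are optimal, by (c) and the usual lower bound for independent coins. We do not claim that the logarithmic factors are optimal.

### Sources of the method

Condition (1) says that the two ends of a word are nearly independent given its middle. It therefore controls backward as well as forward prediction, and our proof runs the two entropy chain rules together.

This is modelled on the Levinson–Szegő recursion and on Baxter's theorem about summable partial autocorrelations [Ba]. A Gaussian relative of (7) is the decoupling inequality of Klein, Landau and Shucker [KLS]. The passage from entropy inequalities to Hölder-type inequalities is the duality of [CC].

## 3. A two-variable inequality

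**Lemma 6.** Let $P(b,a)=\mu(b)T(a|b)$ be a positive law on a product of two finite sets, with $T(a|b)\le(1+\beta)T(a|b')$ for all $a,b,b'$. For any law $Q$, let $D_1,D_2$ be the relative entropies of its marginals with respect to those of $P$, and let $D_{12}=D(Q\|P)$. Then
$$D_1+D_2\le(1+\beta)\big[(D_{12}-D_1)+(D_{12}-D_2)\big].\tag{9}$$

*Proof.* We may assume $\beta>0$, since the case $\beta=0$ follows by taking a limit. Put $\rho=\beta/(2+\beta)$. Then (9) is equivalent to $D_1+D_2\le(1+\rho)D_{12}$.

The exponents $r_0=1+\rho$ and $r_1=1+1/\rho$ are conjugate. We claim that, for every probability vector $\mu$ and every $g\ge0$,
$$\mu[(Tg)^{r_1}]^{1/r_1}\le\mu[T(g^{r_0})]^{1/r_0}.\tag{10}$$
Given (10), take $f=(Q_1/P_1)^{1/r_0}$ and $g=(Q_2/P_2)^{1/r_0}$, where subscripts denote marginals. Hölder's inequality gives $\mathbb E_P[f(b)g(a)]\le1$. Hence
$$(D_1+D_2)/r_0=\mathbb E_Q\log(fg)\le D_{12}+\log\mathbb E_P[fg]\le D_{12},$$
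as required. It remains to prove (10).

*Reduction to a binary symmetric channel.* Similar reductions appear in [OP] and [KOV]. Fix $g$, and minimize $\mu'[T(g^{r_0})]$ over probability vectors $\mu'$ with $\mu'[(Tg)^{r_1}]=\mu[(Tg)^{r_1}]$. This linear program has two equality constraints, so it has a minimizer supported on at most two points. It therefore suffices to treat a channel with two rows $T_0,T_1$.

By hypothesis,
$$R_0=\frac{(1+\beta)T_0-T_1}{\beta},\qquad R_1=\frac{(1+\beta)T_1-T_0}{\beta}$$
are probability vectors. We have $T=SR$, where $S$ flips a bit with probability $1/(2+\beta)=(1-\rho)/2$. Since $(Rg)^{r_0}\le R(g^{r_0})$, it suffices to prove (10) for $S$. By continuity we may assume $g>0$ and $\mu>0$.

*The binary symmetric channel.* For uniform $\mu$ this is Bonami's inequality. We treat general $\mu$ by Gross's semigroup method [Gr].

Let $\mathcal Lh(i)=h(1-i)-h(i)$ and $S_s=e^{s\mathcal L}$. Then $S=S_t$, where $e^{-2t}=\rho$. For $0\le s\le t$, set
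$$h=S_sg,\qquad\nu=\mu S_{t-s},\qquad r=1+\rho e^{4s},\qquad\Phi(s)=\tfrac1r\log\nu[h^r].$$
Inequality (10) says that $\Phi(t)\le\Phi(0)$. Write $\operatorname{Ent}_\nu f=\nu[f\log f]-\nu[f]\log\nu[f]$. Since $r'=4(r-1)$, differentiation gives
$$r\,\nu[h^r]\,\Phi'=\frac{4(r-1)}r\operatorname{Ent}_\nu(h^r)-\nu_0B_0-\nu_1B_1,\tag{11}$$
where $B_i=h_{1-i}^r-h_i^r-rh_i^{r-1}(h_{1-i}-h_i)$.

By symmetry, assume $h_0\le h_1$. Taylor's formula gives
$$B_0=r(r-1)\iint x^{r-2}\,dx\,dy,\qquad B_1=r(r-1)\iint y^{r-2}\,dx\,dy,$$
with both integrals over $h_0<x<y<h_1$. By Cauchy–Schwarz,
$$\sqrt{B_0B_1}\ge r(r-1)\iint(xy)^{r/2-1}dx\,dy=\frac{2(r-1)}r\big(h_1^{r/2}-h_0^{r/2}\big)^2.$$

The two-point logarithmic Sobolev inequality [DS, Appendix] is the first inequality in
$$\operatorname{Ent}_\nu(f^2)\le\nu_0\nu_1\frac{\log\nu_0-\log\nu_1}{\nu_0-\nu_1}(f_1-f_0)^2\le\sqrt{\nu_0\nu_1}\,(f_1-f_0)^2.$$
The quotient is read as $2$ when $\nu_0=\nu_1$. The second inequality holds because the logarithmic mean is at least the geometric mean. Taking $f=h^{r/2}$ yields
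$$\nu_0B_0+\nu_1B_1\ge2\sqrt{\nu_0\nu_1B_0B_1}\ge\frac{4(r-1)}r\operatorname{Ent}_\nu(h^r).$$
By (11), $\Phi'\le0$. ∎

## 4. Proof of Theorem 1

Let $\Omega$ be the set of words that begin and end with a $G$-block and have exactly $m+1$ $G$-blocks. Number these blocks $0,\dots,m$ and denote them by $z_0,\dots,z_m$. Let $e_1,\dots,e_m$ be the excursions between them. Under $\mathbb P_G$, the word $Y_{1-k}^{T_m}$ has law $P(x)=p(x)/p(G)$ on $\Omega$.

Let $Q$ be a finitely supported law on $\Omega$. Write $Q_{z_j}$ and $Q_{e_j}$ for its marginals, and put
$$H=D(Q\|P),\qquad I_j=D(Q_{z_j}\|\pi_G),\qquad J_j=D\big(Q_{e_j}\,\|\,p(\cdot)/p(G)\big).$$
We first prove
$$\sum_{j=1}^m(2J_j-I_{j-1}-I_j)\le K(2H-I_0-I_m).\tag{12}$$

**Step 1: windows.** A *window* is a pair $U=(u,c)$, where $u$ is a word containing at least one $G$-block and $c\in\{0,\dots,m\}$. It *occurs* in $x\in\Omega$ if $u$ appears in $x$ with its first $G$-block placed at block number $c$ of $x$. A window occurs at most once in each $x$. Put $q(U)=Q(U\text{ occurs})$ and $|U|=|u|$. We consider only the finitely many windows with $q(U)>0$.

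Call a window *initial* if it contains block $0$, *final* if it contains block $m$, and *inner* if it contains neither. These properties are determined by $(u,c)$.

Every occurrence of a non-final window $U$ is followed by a letter $a$, and so extends to a window $Ua$. Thus $q(U)=\sum_aq(Ua)$. Likewise, a non-initial window extends to windows $bU$, and $q(U)=\sum_bq(bU)$. The index $c$ decreases by one if adding $b$ creates a $G$-block.

For non-final and non-initial windows respectively, define
$$R(U)=\sum_aq(Ua)\log\frac{q(Ua)/q(U)}{p(ua)/p(u)},\qquad L(U)=\sum_bq(bU)\log\frac{q(bU)/q(U)}{p(bu)/p(u)}.$$
Each is $q(U)$ times a relative entropy, so both are nonnegative.

For inner $U$, apply Lemma 6 to the law $q(bUa)/q(U)$ with reference law $p(bua)/p(u)$. Its hypothesis is exactly (1). After multiplication by $q(U)$, the conclusion reads
$$R(U)+L(U)\le(1+d(|U|))\Big[\sum_bR(bU)+\sum_aL(Ua)\Big].\tag{13}$$

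**Step 2: telescoping.** Call a window a *head* if its only $G$-block is its first $k$ letters. Call it a *tail* if its only $G$-block is its last $k$ letters.

The windows $bU$ with $U$ inner are exactly the non-final windows that are not heads, and each is obtained once. Indeed, deleting the first letter of a window leaves a $G$-block precisely when the window is not a head. What remains is non-initial, and is final precisely when the original window was. Symmetrically, the windows $Ua$ with $U$ inner are exactly the non-initial windows that are not tails.

Put $\omega(U)=\prod_{i=k}^{|U|-1}(1+d(i))$, so that $1\le\omega\le K$. Multiplying (13) by $\omega(U)$ and summing gives
$$\sum_{\text{inner}}\omega(R+L)\le\sum_{\substack{\text{non-final}\\\text{not heads}}}\omega R+\sum_{\substack{\text{non-initial}\\\text{not tails}}}\omega L.$$
Add to both sides the terms $\omega R$ of the non-final heads and the terms $\omega L$ of the non-initial tails. Then cancel the inner terms and use $1\le\omega\le K$. This gives
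$$\sum_{\text{non-final heads}}R+\sum_{\text{non-initial tails}}L\le K\Big[\sum_{\substack{\text{initial}\\\text{non-final}}}R+\sum_{\substack{\text{final}\\\text{non-initial}}}L\Big].\tag{14}$$

Each sum in (14) is a chain rule. The heads of index $j-1$ that occur in $x$ are the proper prefixes of $e_j$ of length at least $k$. Their terms $R$ therefore add up to
$$\mathbb E_Q\log\frac{Q_{e_j}(e_j)/Q_{z_{j-1}}(z_{j-1})}{p(e_j)/p(z_{j-1})}=J_j-I_{j-1}.$$
In the same way, the tails of index $j$ contribute $J_j-I_j$. The initial non-final windows occurring in $x$ are its proper prefixes of length at least $k$, and they contribute $H-I_0$. The final non-initial windows contribute $H-I_m$. This proves (12).

Since $K\ge1$ and $I_0,I_m\ge0$, (12) implies
$$I_0+\sum_{j=1}^m(J_j-I_{j-1})\le KH-\frac{K-1}2(I_0+I_m)\le KH.\tag{15}$$

**Step 3: duality.** Replace $F_j$ by $\min(F_j,M)+\varepsilon$, and at the end let $\varepsilon\to0$ and then $M\to\infty$. We may thus assume that $F_j$ is bounded above and away from zero.

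Put $\Psi(x)=\sum_j\log F_j(e_j)$ and $Z=\mathbb E\prod_jF_j(\tilde\xi_j)^K$. Define functions on $G$ by $h_m=1$ and
$$h_{j-1}(z)=\sum_{e:\,e^-=z}\frac{p(e)}{p(z)}F_j(e)^Kh_j(e^+).$$
Then $Z=\pi_G[h_0]$, and
$$K\Psi-\log Z=\log\frac{h_0(z_0)}Z+\sum_{j=1}^m\log\frac{F_j(e_j)^Kh_j(z_j)}{h_{j-1}(z_{j-1})}.$$
The first ratio is a probability density with respect to $\pi_G$. Given $z_{j-1}$, the $j$-th ratio in the sum is a probability density with respect to $p(e_j)/p(z_{j-1})$. By nonnegativity of relative entropy, the $Q$-expectations of their logarithms are at most $I_0$ and $J_j-I_{j-1}$ respectively. Now (15) gives
$$\mathbb E_Q\Psi-D(Q\|P)\le K^{-1}\log Z.$$

Take $Q$ proportional to $Pe^\Psi$ on a finite set $\Omega'\subseteq\Omega$. The left side then equals $\log\sum_{x\in\Omega'}P(x)e^{\Psi(x)}$. Letting $\Omega'$ increase to $\Omega$ proves the theorem. For $G=\{w\}$, the $\tilde\xi_j$ are independent copies of $\xi_1$, which gives (7). ∎

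## 5. Proofs of the estimation theorems

**Lemma 7.** Let $\phi$ be a finitely valued function of an excursion from $w$, and let $\nu$ be the law of $\phi(\xi_1)$ under $\mathbb P_w$. The empirical law $\hat\nu_m$ of $\phi(\xi_1),\dots,\phi(\xi_m)$ satisfies, for every $q$,
$$\mathbb P_w(\hat\nu_m=q)\le e^{-mD(q\|\nu)/K}.$$

*Proof.* By (7), labels of $\nu$-probability zero almost surely never appear, so we may assume $q\ll\nu$. Apply (7) with $F_j=(q(\phi)/\nu(\phi))^{1/K}$. The right side is $1$. On the event $\{\hat\nu_m=q\}$, the product on the left equals $e^{mD(q\|\nu)/K}$. ∎

The next lemma passes from $\mathbb P_w$ to either sampling scheme. Its change of measure is the Rényi composition argument of [BS].

**Lemma 8.** Let $x>0$. For each $w\in A^k$, let $E_w\subseteq A^n$ satisfy $\mathbb P_w(Y_1^n\in E_w)\le e^{-\Lambda(x)/K}$. Under either sampling scheme,
$$\Pr\big(Y_{s+1}^{s+n}\in E_{W_s}\text{ for some }0\le s<n\big)\le ne^{-x}.$$

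*Proof.* Under stationary sampling, $\Lambda(x)=Kx$ and this is a union bound.

For a fixed past, condition on $Y_{-\infty}^s$. It suffices to show that $\mathbb P^y(E_w)\le e^{-x}$ for every past $y$ ending in $w$. Write the log-likelihood ratio of $\mathbb P^y$ to $\mathbb P_w$ on $Y_1^n$ as $X=\sum_{t=1}^nX_t$. By (2), $|X_t|\le\delta_{k+t-1}$. If $\Gamma=0$ the two laws agree, so assume $\Gamma>0$.

Let $m_t=\mathbb E^y[X_t\mid Y_1^{t-1}]$. Hoeffding's lemma gives
$$\mathbb E^y[e^{\zeta X_t}\mid Y_1^{t-1}]\le\exp\big(\zeta m_t+\zeta^2\delta_{k+t-1}^2/2\big).$$
At $\zeta=-1$ the left side is $1$, so $m_t\le\delta_{k+t-1}^2/2$. Hence $\mathbb E^ye^{\zeta X}\le e^{\zeta(1+\zeta)\Gamma/2}$ for $\zeta>0$. By Hölder's inequality,
$$\mathbb P^y(E_w)\le\mathbb P_w(E_w)^{\frac\zeta{1+\zeta}}\big(\mathbb E^ye^{\zeta X}\big)^{\frac1{1+\zeta}}\le\exp\Big(-\frac\zeta{1+\zeta}\frac{\Lambda(x)}K+\frac{\zeta\Gamma}2\Big).$$
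For $\zeta=\sqrt{2x/\Gamma}$, the right side equals $e^{-x}$. ∎

### Proof of Theorem 2

Let $x=\log((n+1)^{|A|+1}/\alpha)$. Fix a nonzero count vector $(n_a)\in\{0,\dots,n\}^A$, and put $m=\sum_an_a$ and $q(a)=n_a/m$.

If $mD(q\|p(\cdot|w))\le\Lambda(x)$, let $E_w$ be empty. Otherwise, let $E_w$ consist of the continuations $Y_1^n$ of $w$ in which $w$ is visited at least $m$ times in $[0,n)$, and the letters following the first $m$ visits have counts $(n_a)$.

Apply Lemma 7, with $\phi(e)$ the letter that follows $e^-$. It gives $\mathbb P_w(E_w)\le e^{-\Lambda(x)/K}$. By Lemma 8 and a union bound over count vectors, the probability that any of these events occurs at any $s<n$ is at most $(n+1)^{|A|}ne^{-x}\le\alpha$.

If the claimed bound fails for $w$, then one of these events occurs with $s$ the first visit to $w$. ∎

### Proof of Theorem 3

Fix $v\in A^k$ and integers $1\le c\le m<n$. For $u\ne v$, label each excursion from $u$ according to whether it visits $v$. This label is Bernoulli with parameter $\theta_{uv}$. Write $\operatorname{kl}$ for binary relative entropy.

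If $m\operatorname{kl}(c/m,\theta_{uv})>\lambda$, let $E_u$ be the event that $m$ excursions from $u$ are completed by time $n$ and exactly $c$ of the first $m$ visit $v$. Otherwise, and for $u=v$, let $E_u$ be empty.

Apply Lemmas 7 and 8, and sum over the at most $|A|^kn^2$ triples $(v,m,c)$. Take $s$ to be the first visit to $u$. With probability at least $1-\alpha$, every ordered pair with $c_{uv}\ge1$ then satisfies
$$(N_u-1)\operatorname{kl}\Big(\frac{c_{uv}}{N_u-1},\theta_{uv}\Big)\le\lambda.\tag{16}$$

Suppose (16) holds and $C:=C_{uv}\ge\lambda$. Put $z_{uv}=\log\big((N_u-1)\theta_{uv}/c_{uv}\big)$. For $z=\log(m\theta/c)$, we have the elementary bounds
$$m\operatorname{kl}(c/m,\theta)\ge c\log\frac c{m\theta}+m\theta-c=c(e^z-1-z)\ge\frac{cz^2}{2+|z|}.$$
Thus $z_{uv}^2\le(2+|z_{uv}|)\lambda/C$. Since $\lambda/C\le1$, this gives first $|z_{uv}|\le2$ and then $|z_{uv}|\le2\sqrt{\lambda/C}$. The same holds for $z_{vu}$. By (8),
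$$\log\frac{N_u\,p(v)}{N_v\,p(u)}=z_{uv}-z_{vu}+\log\frac{c_{uv}}{c_{vu}}+\Big(\log\frac{N_u}{N_u-1}-\log\frac{N_v}{N_v-1}\Big).$$

In the sequence of visits to $\{u,v\}$, runs of $u$ and runs of $v$ alternate. The interior runs are counted by $c_{vu}$ and $c_{uv}$, so $|c_{uv}-c_{vu}|\le1$. Also $N_u-1\ge C$ and $N_v-1\ge C$. Each of the last two terms is therefore at most $1/C$ in absolute value. Since $\lambda\ge2$, the total is at most
$$4\sqrt{\lambda/C}+2/C\le5\sqrt{\lambda/C}.$$
The statement about $G$ follows by summing the resulting bounds on $N_v/N_w$ over $v\in G$. ∎

### Proof of Theorem 4

We use the following Hoeffding inequality ([Mi]; [FJS]). Suppose the transition operator of a stationary Markov chain $(z_j)$ has norm $\sigma<1$ on the mean-zero functions in $L^2$. If $f$ has mean zero and takes values in an interval of length one, then
$$\mathbb E\exp\Big(t\sum_{j=1}^mf(z_j)\Big)\le\exp\Big(\frac{1+\sigma}{1-\sigma}\cdot\frac{mt^2}8\Big).\tag{17}$$
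The case $|G|=1$ of the theorem is trivial, so assume $|G|\ge2$.

**Step 1: the comparison chain.** For $u,z\in G$, let $s_0=u,s_1,\dots,s_k=z$ be the contexts obtained by appending the letters $a_1,\dots,a_k$ of $z$ to $u$. Put
$$\kappa(u,z)=\prod_{i=1}^kp(a_i|s_{i-1})\,\mathbf 1\{s_i\in G\}.$$
Then $\Theta_G^k\ge\kappa$ entrywise. Bound a minimum of products below by the product of the minima, and sum over $a_k,\dots,a_1$ in turn. This gives
$$\sum_z\min\{\kappa(u,z),\kappa(v,z)\}\ge\eta^k\qquad(u,v\in G).\tag{18}$$

Hence $M=\Theta_G^k$ contracts the oscillation $\max f-\min f$ by the factor $1-\eta^k$. Its adjoint $M^*$ in $L^2(\pi_G)$ is stochastic, so $M^*M$ does too. Applying this to an eigenfunction of $M^*M$ shows that the norm $\sigma$ of $M$ on mean-zero functions satisfies $\sigma^2\le1-\eta^k$. Therefore $(1+\sigma)/(1-\sigma)\le4/\eta^k$.

Let $f=\mathbf 1_{\{w\}}-\pi_G(w)$. Split $\sum_{j<m}f(z_j)$ into residue classes modulo $k$. Hölder's inequality and (17) give
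$$\mathbb E\exp\Big(t\sum_{j<m}f(z_j)\Big)\le e^{m\tau t^2/2}.$$
By Theorem 1, $S_m=\sum_{j<m}f(W_{T_j})$ satisfies $\mathbb E_Ge^{tS_m}\le e^{Km\tau t^2/2}$. Hence
$$\mathbb P_G\Big(|S_m|>\sqrt{2m\tau\Lambda(x)}\Big)\le2e^{-\Lambda(x)/K}.\tag{19}$$

**Step 2: starting from a state that is not too rare.** Put
$$G'=\{z\in G:\pi_G(z)\ge\eta^k/(2|G|)\},\qquad x'=\log(2n^2|G|/\alpha).$$
For $z\in G'$, the event in (19) has $\mathbb P_z$-probability at most
$$4|G|\eta^{-k}e^{-\Lambda(x)/K}\le e^{-\Lambda(x')/K},$$
because $\Lambda(x)-\Lambda(x')\ge K(x-x')$.

For $z\in G'$, let $E_z$ be this event intersected with $\{T_{m-1}<n\}$. For other $z$, let $E_z$ be empty. Apply Lemma 8 and sum over $m\le n$ and $w\in G$. With probability at least $1-\alpha/2$, for every $w$, the visits to $G$ from the first visit to $G'$ onwards contribute at most $\sqrt{2\tau N_G\Lambda(x)}$ in absolute value to $N_w-N_G\pi_G(w)$.

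**Step 3: the earlier visits.** We have $\sum_v\pi_G(v)\kappa(v,z)\le\pi_G(z)$. Averaging (18) over $v\sim\pi_G$ therefore gives
$$\sum_{z\in G'}\kappa(u,z)\ge\eta^k-\pi_G(G\setminus G')\ge\eta^k/2.$$
By (2), each true transition probability is at least $1/K$ times its order-$k$ version. So from any past ending in $G$, the $k$-th subsequent visit to $G$ lies in $G'$ with probability at least $\eta^k/(2K^k)$.

Apply this at every $k$-th visit, $j=\lceil2K^k\eta^{-k}\log(2/\alpha)\rceil$ times. With probability at least $1-\alpha/2$, the number of visits to $G$ made before reaching $G'$ is at most
$$jk\le k+2K^k\tau\log(2/\alpha).$$
Each of them contributes at most one in absolute value. ∎

## 6. Proof of Theorem 5

### Part (a)

Let $M$ be the transition matrix of $(W_t)$. Let $h(z)$ be the probability of hitting $v$ before $u$ from $z$, with $h(u)=0$ and $h(v)=1$. Then $Mh=h$ off $\{u,v\}$, while $Mh(u)=\theta_{uv}$ and $Mh(v)=1-\theta_{vu}$.

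Put $\varepsilon=(8(\mathbb EC_{uv}+3))^{-1/2}$ and $\varphi=1+\varepsilon h$. Define the second chain by the Doob-type transform
$$M'(z,z')=M(z,z')\varphi(z')/M\varphi(z).$$
Telescoping along paths between $u$ and $v$ gives
$$\theta'_{uv}=\theta_{uv}\frac{1+\varepsilon}{1+\varepsilon\theta_{uv}},\qquad\theta'_{vu}=\frac{\theta_{vu}}{M\varphi(v)}\le\theta_{vu}.$$
By (8) and $\varepsilon\le24^{-1/2}$, the log-ratio of stationary probabilities changes by at least
$$\log\frac{1+\varepsilon}{1+\varepsilon/2}\ge\frac\varepsilon{2(1+\varepsilon)}\ge\frac1{7\sqrt{\mathbb EC_{uv}+3}}.$$

The log-likelihood ratio of the first chain to the second is
$$\log\frac{\varphi(W_0)}{\varphi(W_n)}+N_u\log(1+\varepsilon\theta_{uv})+N_v\log\Big(1-\frac{\varepsilon\theta_{vu}}{1+\varepsilon}\Big).$$
Its first term is at most $\varepsilon h(W_0)-\varepsilon h(W_n)+\varepsilon^2/2$. Moreover,
$$\mathbb Eh(W_n)-h(W_0)=\theta_{uv}\mathbb EN_u-\theta_{vu}\mathbb EN_v.$$
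Using $\log(1+t)\le t$, the relative entropy of the sample laws is therefore at most $\varepsilon^2(\frac12+\theta_{vu}\mathbb EN_v)$.

The quantity $\theta_{vu}\mathbb EN_v$ is the expected number of visits to $v$ before time $n$ after which $u$ is hit before $v$. That number is at most $c_{vu}+1\le C_{uv}+2$. So the relative entropy is at most $1/8$, and Pinsker's inequality gives total variation at most $1/4$. ∎

### A construction for parts (b) and (c)

We use a binary form of the vine construction [BC]. Let $A=\{\pm1\}$ and $p(\pm1)=(1\pm\mu)/2$. Suppose positive, shift-consistent probabilities have been defined for words of length at most $\ell+1$. For $|u|=\ell$, let
$$f(u)=\sum_aa\,\frac{p(ua)}{p(u)},\qquad g(u)=\sum_bb\,\frac{p(bu)}{p(u)}.$$
Choose $c(u)\in[0,1/8]$ and define
$$p(bua)=\frac{p(bu)p(ua)}{p(u)}\big[1+c(u)(a-f(u))(b-g(u))\big].$$
The bracket lies in $[1-4c(u),1+4c(u)]$. Summing over $a$ gives $p(bu)$, and summing over $b$ gives $p(ua)$. Induction therefore defines a stationary process, and
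$$\begin{aligned}f(bu)&=f(u)+c(u)(1-f(u)^2)(b-g(u)),\\ g(ua)&=g(u)+c(u)(1-g(u)^2)(a-f(u)).\end{aligned}\tag{20}$$

Changing $b$ changes the bracket by at most $4c(u)$, so $p(a|bu)/p(a|b'u)\le1+8c(u)$. The process thus belongs to $\mathcal M_d$ if $8c(u)\le d(|u|)$ for nonempty $u$ and $c$ vanishes on all sufficiently long words. If $c(u)=0$ for $|u|<\ell_0$, then any $\ell_0+1$ consecutive letters are independent.

### Part (b)

Take $\mu=1/2$, and fix $T>0$ and $0<\varepsilon\le1/8$. Since $\sum d(i)=\infty$, we can choose numbers $c_\ell\ge0$, supported on some finite range $k\le\ell<L$, with
$$c_\ell\le\min(d(\ell)/8,\varepsilon),\qquad\sum_\ell c_\ell=T.$$
Let $P'\in\mathcal M_d$ be the process with $c(u)=c_{|u|}$. It has $p(1)=p(1|w)=3/4$. Let $P_0$ be the law of fair coin flips. We show that the relative entropy rate of $P_0$ with respect to $P'$ can be made arbitrarily small.

Define $y_0=1/2$ and $y_{\ell+1}=y_\ell-c_\ell(1-y_\ell^2)y_\ell$. Then $0<y_\ell\le1/2$ and $y_L\le\frac12e^{-3T/4}$. Let $\epsilon_\ell$ be the larger of the $L^2$ norms of $f(u)-y_\ell$ and $g(u)-y_\ell$, for $u$ uniform on $A^\ell$. We have $\epsilon_0=0$ and
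$$|(1-f^2)g-(1-y_\ell^2)y_\ell|\le|g-y_\ell|+|f-y_\ell|,$$
and likewise with $f$ and $g$ exchanged. Under $P_0$, the new letter in (20) has mean zero and is independent of $u$. Therefore
$$\epsilon_{\ell+1}^2\le(1+2c_\ell)^2\epsilon_\ell^2+c_\ell^2,\qquad\text{and so}\qquad\epsilon_L^2\le e^{4T}T\varepsilon.$$

Every transition probability of $P'$ is at least $\frac14\prod_\ell(1-4c_\ell)\ge\frac14e^{-8T}$. Hence $1-f^2\ge\frac12e^{-8T}$, uniformly in $\varepsilon$. By the ergodic theorem, $P_0$-almost surely,
$$\frac1n\log\frac{P_0(Y_{1-k}^n)}{P'(Y_{1-k}^n)}\longrightarrow h:=-\tfrac12\,\mathbb E\log(1-f(u)^2),$$
where $u$ is uniform on $A^L$. The function $\log(1-t^2)$ is Lipschitz on $\{1-t^2\ge\frac12e^{-8T}\}$. It follows that
$$\limsup_{\varepsilon\to0}h\le-\tfrac12\log\big(1-\tfrac14e^{-3T/2}\big).$$
Choose $T$ large and then $\varepsilon$ small, so that $h<\gamma/2$.

Let $E_n$ be the event that the confidence set omits $3/4$. Coverage gives $P'(E_n)\le e^{-\gamma n}$. Hence
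$$P_0(E_n)\le P_0\Big(\frac{P_0(Y_{1-k}^n)}{P'(Y_{1-k}^n)}>e^{\gamma n/2}\Big)+e^{\gamma n/2}P'(E_n)\longrightarrow0.$$
Coverage at $P_0$ shows that the set also contains $1/2$ with probability tending to one. ∎

### Part (c)

We may assume $\delta_n>0$. Put $\mu=\min(\delta_n,1)/30$. Choose numbers $0\le c_\ell\le d(\ell)/22$, supported on a finite set of indices $\ell\ge n$, with $\sum c_\ell=\mu$. Use the construction with
$$c(u)=\frac{c_{|u|}}{(1-f(u)^2)(1+g(u))}.$$

As long as $|f|,|g|\le1/2$, we have $c(u)\le\frac83c_{|u|}$. This is at most $1/8$ and at most $d(|u|)/8$. By (20), step $\ell$ then changes $f$ and $g$ by at most $4c_\ell$. By induction, $|f|,|g|\le5\mu<1/2$ throughout. The construction therefore gives a process in $\mathcal M_d$, and it has $p(1)=p(1|w)=(1+\mu)/2$.

By (20), prepending $-1$ to a word $u$ lowers $f$ by exactly $c_{|u|}$. Start from the past $(\dots,-1,-1)$. At every time $0\le t<n$, the history consists of infinitely many letters $-1$ followed by a word of length $n$. The conditional mean of the next letter is thus $\mu-\sum_{\ell\ge n}c_\ell=0$.

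So $Y_1^n$ has exactly the law of fair coin flips. The fair coin process also belongs to $\mathcal M_d$, and its target value differs by $\mu/2$. Under one of these two processes, any estimator errs by at least $\mu/4=\min(\delta_n,1)/120$ with probability at least $1/2$. ∎

## References

[AD] P. Alquier, P. Doukhan. Empirical concentration for chains with infinite memory. arXiv:2610.32265 (2026).

[APS] M. Asadi, R. Paravi Torghabeh, N. P. Santhanam. Stationary and transition probabilities in slow mixing, long memory Markov processes. *IEEE Trans. Inf. Theory* 60 (2014). arXiv:1301.6798.

[Ba] G. Baxter. A convergence equivalence related to polynomials orthogonal on the unit circle. *Trans. Amer. Math. Soc.* 99 (1961).

[BC] T. Bedford, R. M. Cooke. Vines: a new graphical model for dependent random variables. *Ann. Statist.* 30 (2002).

[BHS] N. Berger, C. Hoffman, V. Sidoravicius. Non-uniqueness for specifications in $\ell^{2+\epsilon}$. *Ergodic Theory Dynam. Systems* 38 (2018).

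[BO] A. Belloni, R. I. Oliveira. Approximate group context tree. *Ann. Statist.* 45 (2017).

[BS] M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. *TCC* (2016).

[CC] E. Carlen, D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities. *Geom. Funct. Anal.* 19 (2009).

[CGT] J.-R. Chazottes, S. Gallo, D. Y. Takahashi. Gaussian concentration bounds for stochastic chains of unbounded memory. *Ann. Appl. Probab.* 33 (2023). arXiv:2001.06633.

[DS] P. Diaconis, L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* 6 (1996).

[FJS] J. Fan, B. Jiang, Q. Sun. Hoeffding's inequality for general Markov chains and its applications to statistical learning. *J. Mach. Learn. Res.* 22 (2021). arXiv:1802.00211, Theorem 2.1.

[Gr] L. Gross. Logarithmic Sobolev inequalities. *Amer. J. Math.* 97 (1975).

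[GT] C. Gallesco, D. Y. Takahashi. Mixing rates for potentials of non-summable variations. arXiv:2006.06824.

[H+] D. Hsu, A. Kontorovich, D. A. Levin, Y. Peres, C. Szepesvári, G. Wolfer. Mixing time estimation in reversible Markov chains from a single sample path. *Ann. Appl. Probab.* 29 (2019).

[KLS] A. Klein, L. J. Landau, D. S. Shucker. Decoupling inequalities for stationary Gaussian processes. *Ann. Probab.* 10 (1982).

[KOV] P. Kairouz, S. Oh, P. Viswanath. The composition theorem for differential privacy. *IEEE Trans. Inf. Theory* 63 (2017).

[Mi] B. Miasojedow. Hoeffding's inequalities for geometrically ergodic Markov chains on general state space. *Statist. Probab. Lett.* 87 (2014).

[O] R. I. Oliveira. Stochastic processes with random contexts: a characterization, and adaptive estimators for the transition probabilities. *IEEE Trans. Inf. Theory* 61 (2015). arXiv:1309.2819.

[OP] O. Ordentlich, Y. Polyanskiy. Strong data processing constant is achieved by binary inputs. *IEEE Trans. Inf. Theory* 68 (2022).

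[SF] J. O. Santana, R. F. Ferreira. Concentration of empirical entropy and transfer entropy for non-regular chains with unbounded memory. arXiv:2609.32713 (2026).

[WK] G. Wolfer, A. Kontorovich. Estimating the mixing time of ergodic Markov chains. *COLT* (2019). arXiv:1902.01224.
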